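# Global criterion for quantum criticality and the end of the tricritical line in imbalanced Fermi mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the global minima of the zero-temperature mean-field potential of a three-dimensional Fermi mixture with zero-range attraction, for arbitrary masses, chemical potentials and scattering length. The potential, as a function of $|\Delta|^2$, is concave on at most one interval. This yields a necessary and sufficient condition for a quantum critical point. The usual Landau criterion, positivity of the quartic coefficient, is exact if and only if the minority-to-majority mass ratio does not exceed $r_*\approx13.08$. At $r_*$ the tricritical line terminates in a fourth-order critical point. For larger ratios it is replaced by a critical end point and a first-order transition between two superfluids. We also prove that Fulde-Ferrell states of any amplitude and momentum have higher energy than the uniform state throughout a region containing all these critical points.

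## I. Introduction

A mismatch of Fermi surfaces suppresses pairing in a two-component Fermi gas. It may also produce gapless superfluids [1,2] or the modulated Fulde-Ferrell (FF) and Larkin-Ovchinnikov states [3]. At $T=0$ the transition to the normal state is often of first order. Mean-field studies of the equal-mass gas found that it becomes continuous beyond a tricritical point on the BEC side of the resonance [4,5].

Parish *et al.* [6] extended this analysis to unequal masses by numerical minimization. They located the tricritical point from the vanishing of the Landau coefficients $a_2$ and $a_4$. They concluded that it moves smoothly to the BCS side as the mass ratio tends to infinity, with no change in the structure of the phase diagram. Zdybel and Jakubczyk [7] evaluated $a_2$ and $a_4$ analytically. They excluded a mean-field quantum critical point (QCP) in $d=2$, and identified the region of QCPs in $d=3$ with $a_2=0$, $a_4>0$. Later work addressed gradient terms and damping [8]. Modulated states and fluctuations in the unitary mixture were studied in Refs. [9,10].

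The condition $a_2=0$, $a_4>0$ is local. It does not exclude a deeper minimum at finite amplitude or finite pair momentum. Here we solve the global problem in $d=3$. Let $\uparrow$ denote the species with the larger value of $m_\sigma\mu_\sigma$, assume $\mu_\uparrow>0$, and define

$$
r=\frac{m_\downarrow}{m_\uparrow}\in(0,\infty),\qquad b=-\frac{m_\downarrow\mu_\downarrow}{m_\uparrow\mu_\uparrow}. \tag{1}
$$

The normal state is fully polarized for $b>0$. We show that there are three thresholds,

$$
1+2/r<b_t(r)\le b_c(r)\le b_v(r)<\infty ,
$$

with the following properties.

1. The coefficient $a_4$ changes sign at $b_t$. Among uniform states, the transition out of the normal phase is continuous for $b>b_c$ and of first order for $b<b_c$.
2. For $r\le r_*\approx13.08$ the three thresholds coincide.
3. For $r>r_*$ one has $b_t<b_c<b_v$. There is then no tricritical point, and for $b_t<b<b_c$ the transition is of first order although $a_4>0$. A first-order line between two superfluids runs from a critical end point at $b_c$ to a critical point at $b_v$.
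4. For $b\ge1+2/r$ the energy of an FF state increases strictly with its momentum, at every amplitude.

Statement 2 proves the picture of Refs. [6,7] up to $r_*$, and statement 3 shows that it fails beyond. The splitting of a tricritical point in this way is familiar from mean-field metamagnets [11]. To our knowledge it has not been identified in the present model.

In Sec. II we define the model. In Sec. III we compute the curvature of the potential and follow the Landau expansion to sixth order. Section IV contains the global analysis, including the unitary and large-$r$ limits. Section V treats FF states and Sec. VI low temperatures. We conclude in Sec. VII.

## II. Model and mean-field theory

We consider fermions with dispersions $\xi_\sigma=k^2/2m_\sigma-\mu_\sigma$ and an interspecies contact coupling $g$, and set $\hbar=k_B=1$. In a uniform pairing field $\Delta$, each pair of modes $(\mathbf k\uparrow,-\mathbf k\downarrow)$ has four levels: $\xi_\uparrow$, $\xi_\downarrow$ and $\xi\pm\sqrt{\xi^2+|\Delta|^2}$, where $2\xi=\xi_\uparrow+\xi_\downarrow$. The potential at $T=0$ is therefore

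$$
\omega(\Delta)=-\frac{|\Delta|^2}{g}+\int_{\mathbf k}\min\{\xi_\uparrow,\xi_\downarrow,\lambda\},\qquad \lambda=\xi-\sqrt{\xi^2+|\Delta|^2}, \tag{2}
$$

with $\int_{\mathbf k}=\int d^3k/(2\pi)^3$. Up to a constant, this is the potential of Refs. [6,7]. We remove the momentum cutoff $\Lambda$ at fixed scattering length $a_s$, using

$$
\frac1g=\frac{m_r}{4\pi a_s}-\int_{\mathbf k}\frac{m_r}{k^2},\qquad m_r=\frac{2m_\uparrow m_\downarrow}{m_\uparrow+m_\downarrow}.
$$

Our labeling implies $b\ge-1$. We exclude $b=-1$, where the Fermi surfaces coincide and the normal state is unstable at any coupling. We measure energies in units of $\mu_\uparrow$ and momenta in units of $k_F=\sqrt{2m_\uparrow\mu_\uparrow}$, and write

$$
u=k^2,\qquad \epsilon=\frac1r,\qquad \delta=\frac1{1+r},\qquad |\Delta|^2=\epsilon s,\qquad \kappa=\delta(1+b).
$$

Then $\xi_\uparrow=u-1$ and $\xi_\downarrow=\epsilon(u+b)$.

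The level $\xi_\downarrow$ is never strictly the lowest. The level $\xi_\uparrow$ is the lowest, and the mode is unpaired, when

$$
(1-u)(u+b)>s. \tag{3}
$$

Let $u_-<u_+$ be the roots of the corresponding equality. Unpaired modes exist for $s<s_g$, where $s_g=b$ for $b\ge1$ and $s_g=(1+b)^2/4$ for $b<1$. We call $s<s_g$ the gapless range. An inner Fermi surface is present if $u_->0$, which requires $b<1$.

We separate the term linear in $s$:

$$
\omega(\Delta)-\omega(0)=\frac{k_F^3\mu_\uparrow}{4\pi^2}\,\delta\,\big[\alpha s+R(s)\big],\qquad R(0)=R'(0)=0. \tag{4}
$$

The function $R$ is continuously differentiable and depends only on $b$ and $r$. The coefficient $\alpha$ is a positive multiple of $a_2$ and takes all real values as $1/a_s$ varies. For $b>0$, in the original units,

$$
a_2=\frac{m_r}{4\pi}\left[\frac{2k_F}{\pi}\big(1-\zeta\,\mathrm{artanh}\,\zeta\big)-\frac1{a_s}\right],\qquad \zeta=\sqrt{1-\kappa}, \tag{5}
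$$

as in Refs. [7,8]. For $\kappa>1$, $\zeta$ is imaginary.

In the gapped range $s>s_g$ all modes are paired. There $R$ is strictly convex, because $\lambda$ is. Moreover $R'\to\infty$ as $s\to\infty$, by monotone convergence and the divergence of $\int^\infty\sqrt u\,du/\xi$.

By a QCP we mean a point on the boundary of the superfluid phase at which $\Delta=0$ is the unique global minimum. By Eq. (4) and the growth of $R$, this is equivalent to

$$
\alpha=0\quad\text{and}\quad R(s)>0\ \text{ for all } s>0. \tag{6}
$$

The Landau criterion replaces the second condition by $R''(0)>0$.

## III. Landau expansion

### A. Curvature of the potential

In the paired region we define $Y>0$ by $\lambda=-s/Y$. Then $2\xi=\epsilon Y-s/Y$, which gives

$$
u=\delta(Y-b)+(1-\delta)\Big(1-\frac sY\Big),\qquad \frac{du}{2\sqrt{\xi^2+|\Delta|^2}}=(1-\delta)\frac{dY}{Y}. \tag{7}
$$

Differentiating Eq. (2), we obtain

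$$
R'(s)=\text{const}-\int_{\rm paired}\sqrt u\,\frac{dY}{Y}. \tag{8}
$$

At a Fermi surface $\lambda=\xi_\uparrow$, so $Y=u_\pm+b$. Also $du_+/ds=-1/(2u_++b-1)$. The region $u>u_+$ thus contributes to $R''$ the amount

$$
R''_{\rm out}=\frac{1-\delta}{2}\int_{u_++b}^\infty\frac{dY}{Y^2\sqrt u}-\frac{\sqrt{u_+}}{(u_++b)(2u_++b-1)}. \tag{9}
$$

The boundary term at the cutoff is $O(\Lambda^{-3})$ and drops out.

If $u_->0$, the inner paired region adds $\int\sqrt u\,dZ/Z$ to the integral in Eq. (8), where $Z=s/Y$. This integral runs from $Z=1-u_-$ to the point where $u=0$. Its lower limit decreases with $s$, and at fixed $Z$ Eq. (7) shows that $u$ increases with $s$. Hence the inner region contributes negatively to $R''$. In the gapless range we therefore have $R''\le R''_{\rm out}$, with equality if there is no inner surface.

### B. Quartic and sextic coefficients

Let $b>0$. At $s=0$ we substitute $Y=(1+b)(1+v)$, so that $u=1+\kappa v$, and introduce

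$$
K(\kappa)=\int_0^\infty\frac{dv}{(1+v)^2(1+\kappa v)^{1/2}},\qquad \tilde K(\kappa)=\int_0^\infty\frac{dv}{(1+v)^3(1+\kappa v)^{3/2}}.
$$

Using $(1-\delta)(1+b)=r\kappa$, Eq. (9) and its derivative give

$$
(1+b)^2R''(0)=\tfrac12 r\kappa K-1, \tag{10}
$$

$$
(1+b)^4R'''(0)=r\kappa+\tfrac14(r\kappa)^2\tilde K+\tfrac12\kappa-3. \tag{11}
$$

These are positive multiples of $a_4$ and of the sextic coefficient $a_6$.

Rescaling $v\to v/\kappa$ shows that $\kappa K$ increases strictly from $0$ to $\infty$. The equation

$$
r\kappa K(\kappa)=2 \tag{12}
$$

thus has a unique root $\kappa_t(r)$, which decreases with $r$. We put $b_t=(1+r)\kappa_t-1$, so that $a_4$ has the sign of $b-b_t$. Since $K<1$, we have $b_t>1+2/r$.

Two known results provide checks. Zero average chemical potential means $\kappa=1$, where $K=2/3$, and Eq. (12) gives $r=3$ [6]. For $r=1$ we find $1/k_Fa_s\approx1.88$. This is the tricritical value $2.37$ of Refs. [4,5], whose Fermi momentum is smaller than ours by $2^{1/3}$.

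On the curve (12), the right-hand side of Eq. (11) becomes

$$
G(\kappa)=\frac2K+\frac{\tilde K}{K^2}+\frac\kappa2-3. \tag{13}
$$

We prove in Appendix A that $G$ increases strictly from $G(0)=-1/2$ to $\infty$. It therefore has a unique zero $\kappa_*$, and we define

$$
r_*=\frac{2}{\kappa_*K(\kappa_*)}\approx13.08. \tag{14}
$$

At $b=b_t$ the coefficient $a_6$ is positive for $r<r_*$ and negative for $r>r_*$.

## IV. Zero temperature

### A. Shape of the potential

We now control $R$ at all amplitudes. Put $w=1/u_+$, which increases with $s$ from $w=1$. Substituting $Y=(u_++b)\eta$ in Eq. (7) gives $u=u_+L$, with

$$
L=1+(\eta-1)\left[\delta(1+bw)+(1-\delta)\frac{w-1}{\eta}\right]\ge1. \tag{15}
$$

Equation (9) takes the form

$$
R''_{\rm out}=\frac{f(w)\,\Psi(w)}{\sqrt{u_+}\,(u_++b)\,[2+(b-1)w]}, \tag{16}
$$

where

$$
f(w)=\frac{1-\delta}{2}\int_1^\infty\frac{d\eta}{\eta^2\sqrt L},\qquad \Psi(w)=2+(b-1)w-\frac1{f(w)}. \tag{17}
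$$

The denominator in Eq. (16) is positive, because $2+(b-1)w=w(u_+-u_-)$. The sign of $R''_{\rm out}$ is therefore the sign of $\Psi$.

**The case $b\le1$.** From $L\ge1$ we get $1/f>2$, so $\Psi<0$. Thus $R$ is strictly concave on the whole gapless range. In particular, a superfluid with two Fermi surfaces is never a local minimum. This proves, for every mass ratio, the instability found for contact interactions in Refs. [6,12].

**The case $b>1$.** There is no inner surface, and $w$ ranges over $[1,\infty)$. The key fact is that $L$ is affine in $w$. With the measure $d\nu=\frac12(1-\delta)\eta^{-2}d\eta$, we have

$$
f'=-\tfrac12\int L^{-3/2}\,\partial_wL\,d\nu,\qquad f''=\tfrac34\int L^{-5/2}(\partial_wL)^2\,d\nu>0 .
$$

The Cauchy-Schwarz inequality gives $f'^2\le ff''/3$. Consequently

$$
\Psi''=\frac{ff''-2f'^2}{f^3}\ge\frac{f''}{3f^2}>0. \tag{18}
$$

The bound $L\le\eta(1+b)w$ also gives

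$$
\Psi\ge2+(b-1)w-\frac{3\sqrt{(1+b)w}}{1-\delta}. \tag{19}
$$

So $\Psi$ is strictly convex and tends to $+\infty$. It can be negative only on a single interval.

Combining the two cases with convexity in the gapped range, we conclude that **$R$ is strictly convex except on at most one interval, where it is strictly concave.**

We next vary $b>1$ at fixed $w$. Equation (15) gives $\partial_b\ln L\le w/(1+bw)$, and $2+(b-1)w\le1+bw$. Hence

$$
\partial_b\ln\big\{[2+(b-1)w]f\big\}\ge\frac{w}{2(1+bw)}>0 .
$$

Once $\Psi(w)$ is nonnegative, it is therefore positive for all larger $b$. By Eq. (19), it is positive for all $w$ when $b$ is large. There is thus a finite threshold $b_v\ge b_t$ such that $R$ is convex if and only if $b\ge b_v$. At $b=b_v$ the minimum of $\Psi$ is zero.

In $d=2$ the factor $\sqrt u$ in Eq. (8) is replaced by a constant, and the positive term in Eq. (9) disappears. The potential is then concave on the entire gapless range for every $b$. This recovers the absence of a QCP found in Ref. [7].

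### B. Threshold for a continuous transition

Convexity is sufficient for Eq. (6), but it is not necessary. To obtain the sharp condition we use a standard single-crossing comparison (see, e.g., Ref. [13]). For $b>0$, Eqs. (2) and (4) give

$$
\delta\,R(s)=\int_0^\infty\sqrt u\,\varphi(u)\,du,\qquad
\varphi=\begin{cases}\min(\lambda-\xi_\uparrow,0)\le0,&u<1,\\[2pt] \lambda+|\Delta|^2/2\xi>0,&u>1.\end{cases} \tag{20}
$$

Take $b'>b>0$, and choose $t\in(0,1)$ such that $b'=(b+t)/(1-t)$. Substitute $u=t+(1-t)u'$ and $s=(1-t)^2s'$. All energies at $(b,s,u)$ are then $1-t$ times those at $(b',s',u')$. Therefore

$$
(1-t)^{5/2}\,\delta\,R_{b'}(s')=\int_0^\infty\sqrt{(u-t)_+}\;\varphi(u)\,du .
$$

The difference $\sqrt{(u-t)_+}-\sqrt{(1-t)u}$ has the sign of $u-1$, and so does $\varphi$ wherever it is nonzero. It follows that

$$
\frac{R_{b'}(s')}{s'}>\frac{R_b(s)}{s}\qquad(s>0). \tag{21}
$$

The set of $b$ for which $R\ge0$ is closed. It contains $b_v$, and it excludes $b<b_t$, where $R$ is initially concave. By Eq. (21) it is a half-line $[b_c,\infty)$, with $b_t\le b_c\le b_v$. For $b>b_c$ the function $R$ is strictly positive at all $s>0$, and Eq. (6) holds at $\alpha=0$. For $b<b_c$ it is negative somewhere, and there is no QCP.

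**For $r\le r_*$**, consider $b=b_t$. There $\Psi(1)=0$, and Eqs. (11) and (16) give $\Psi'(1)=G(\kappa_t)\ge0$. By Eq. (18), $\Psi>0$ for all $w>1$. Hence $R$ is strictly convex and

$$
b_t=b_c=b_v .
$$

For $r<r_*$ this common threshold is a tricritical point.

At $r=r_*$ the coefficients $a_2$, $a_4$ and $a_6$ vanish together, while Eq. (18) gives $a_8>0$. This fourth-order critical point is a global minimum of the potential. It lies at

$$
b\approx1.515,\qquad 1/k_Fa_s\approx-0.232 .
$$

At these values of $r$ and $b$ the order parameter grows as $|\Delta|\propto|a_2|^{1/6}$.

**For $r>r_*$**, we have $R''(0)=0$ and $R'''(0)<0$ at $b=b_t$. Thus $R$ takes negative values there, and $b_c>b_t$.

At $b_c$ we consequently have $R''(0)>0$. Suppose that $R$ were strictly positive there for all $s>0$. Positivity would then persist for slightly smaller $b$. Near $s=0$ it persists by the positive curvature, on compact intervals by continuity, and at large $s$ by convexity and $R'>0$. This contradicts the definition of $b_c$. Hence $R$ has a second zero at $b_c$ and is not convex, so that

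$$
b_t<b_c<b_v. \tag{22}
$$

### C. Phase diagram

At fixed $b$, the minima of $\alpha s+R(s)$ are determined by the convex envelope of $R$. For $b\ge b_v$ the envelope is $R$ itself, and the order parameter is a continuous function of $\alpha$.

For $b<b_v$ the envelope has exactly one straight segment $[s_L,s_R]$. Indeed, every such segment must contain points of concavity. The concave interval is connected and has no interior point of contact with the envelope, so it lies within a single segment. The order parameter therefore jumps exactly once as $a_s$ is varied.

Since $R'(0)=0$, we have $s_L=0$ precisely when $R(s)\le0$ for some $s>0$. This leaves the following cases for $r>r_*$.

| Range of $b$ | Transitions on increasing $1/a_s$ |
|---|---|
| $b<b_c$ | First order, normal to superfluid, at $a_2>0$ |
| $b=b_c$ | Critical end point at $a_2=0$ |
| $b_c<b<b_v$ | QCP at $a_2=0$, then a first-order transition between two superfluids |
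| $b\ge b_v$ | QCP at $a_2=0$, with no further jump |

At $b_v$ the function $\Psi$ has a double zero at some $w>1$. The function $R$ is still strictly convex, so the straight segment shrinks to this point as $b\to b_v$. There $R''=R'''=0$ and $R''''>0$. The first-order line thus ends in a critical point of liquid-gas type inside the gapless superfluid. For $r\le r_*$ only the first and last rows of the table occur.

The failure of the Landau criterion does not depend on removing the cutoff. A finite $\Lambda>k_F$ discards a positive part of the integral (20), so negative values of $R$ remain negative. On the other hand, $a_4$ converges as $\Lambda\to\infty$. For $b_t<b<b_c$ and large $\Lambda$, the cutoff model of Ref. [7] therefore has $a_4>0$ but no QCP.

### D. Unitarity and large mass ratio

By Eq. (5), the value of $1/k_Fa_s$ at $a_2=0$ is a strictly increasing function of $\kappa$ alone. In energy units of $k_F^2/m_r$ we have $2\xi=u-1+\kappa$ and $\xi_\uparrow=(1-\delta)(u-1)$. At fixed $\kappa$ and $\Delta$ in these units, $\varphi$ in Eq. (20) is nondecreasing in $r$. A QCP at given $k_Fa_s$ therefore survives any increase of the mass ratio.

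At unitarity, $\zeta\,\mathrm{artanh}\,\zeta=1$, so $\zeta\approx0.83356$ and $\kappa\approx0.305>\kappa_*$. The Landau threshold is thus exact at this coupling. Using Eqs. (12) and (A1), the unitary mixture has a QCP if and only if

$$
r\ge\frac{2\zeta^4}{(1-\zeta^2)(2\zeta^2-1)}\approx8.12. \tag{23}
$$

In the limit $r\to\infty$ the potential becomes elementary. We show in Appendix B that

$$
b_t\to1,\qquad b_c\to\frac{3(10-e^2)}{5(e^2-6)}\approx1.128,\qquad b_v\to\frac54. \tag{24}
$$

The separation of the thresholds thus remains finite in the variable $b$.

## V. Fulde-Ferrell states

We now allow a pairing field $\Delta e^{i\mathbf q\cdot\mathbf x}$, with $\mathbf q$ along the $z$ axis, and assume $b\ge1$. Equation (2) holds with

$$
\xi_\uparrow=p^2-1,\qquad \xi_\downarrow=\epsilon\big(|\mathbf p-\mathbf q|^2+b\big).
$$

We place the cutoff on the relative momentum $\mathbf k=\mathbf p-\delta\,\mathbf q$, in terms of which $2\xi=(1+\epsilon)k^2+\delta q^2-1+\epsilon b$. The unpaired region is

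$$
U=\{\mathbf p:\ (1-p^2)(|\mathbf p-\mathbf q|^2+b)>s\}.
$$

Differentiating at fixed $\mathbf k$ and then removing the cutoff, we find that $\partial\omega/\partial q$ is a positive multiple of

$$
J=q\int_{U^c}\frac{\partial\lambda}{\partial(2\xi)}\,d^3p+\int_Up_z\,d^3p. \tag{25}
$$

We show that $J>0$ for all $s>0$ and $q>0$, provided $b\ge1+2/r$.

Fix $p_z=z$ and put $\rho=p_\perp^2$. For $b\ge1$, the product defining $U$ decreases with $\rho$. The slice of $U$ is therefore a disk $\rho<\rho_F(z)$, where we set $\rho_F=0$ if it is empty. For $|z|<1$ define

$$
D(z)=1-z^2-\rho_F(z).
$$

Along a slice $2\xi$ grows with $\rho$ at the rate $1+\epsilon$. The first integrand in Eq. (25) thus integrates over $\rho>\rho_F$ to $-(1-\delta)\lambda(\rho_F)$. This is at least $(1-\delta)D$, because $\lambda\le\xi_\uparrow$ for paired modes. The slices with $|z|>1$ add a positive amount. The second integral equals $-\pi\int_{-1}^1zD\,dz$. Hence

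$$
J>\pi\int_{-1}^1\big[(1-\delta)q-z\big]D(z)\,dz. \tag{26}
$$

It remains to bound the asymmetry of $D$. With $\bar Y=1+b+q^2$, the definition of $U$ gives

$$
D\,(\bar Y-2qz-D)\le s,
$$

with equality unless $D=1-z^2$. For $z>0$ write $D_\pm=D(\pm z)$, and suppose that $D_+>D_-$. Then equality holds for $D_-$. Subtracting the two relations gives

$$
(D_+-D_-)(\bar Y-D_+-D_-)\le2qz\,(D_++D_-).
$$

Since $\bar Y-D_+-D_-\ge b-1+2z^2$, we obtain

$$
z(D_+-D_-)\le\frac{2qz^2}{b-1+2z^2}(D_++D_-)\le\frac{2q}{1+b}(D_++D_-).
$$

This bound is trivially true when $D_+\le D_-$. Inserting it in Eq. (26),

$$
J>\pi q\left(1-\delta-\frac2{1+b}\right)\int_{-1}^1D\,dz\ge0\qquad\text{for } b\ge1+\frac2r. \tag{27}
$$

In this region the uniform state has strictly lower energy than every FF state of the same amplitude. Because $b_t>1+2/r$, the region contains all the critical and multicritical points of Sec. IV, together with the transition between two superfluids. For smaller $b$, FF order may occur, but a continuous transition to the uniform superfluid is already excluded there. Our criterion for a QCP is thus necessary and sufficient in the full class of plane-wave states.

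Taking $s\to0$ gives $a_2(q)\ge a_2(0)$. At these QCPs the quadratic part of the energy is therefore nonnegative for pairing fields of any spatial form.

This conclusion disagrees with Ref. [8], which reports a vanishing gradient coefficient for $r=4.03$, $6.67$ and $8.83$. By Eq. (5), the parameters quoted there correspond to $b>2.8$. The sign can be checked independently. Expanding $a_2(q)=-1/g-\int_{p>1}(2\xi)^{-1}$ in $q$ gives a gradient coefficient proportional to

$$
\int_{p>1}\frac{3X-4\epsilon p^2}{X^3}\,d^3p,\qquad X=(1+\epsilon)p^2-1+\epsilon b .
$$

The integrand is positive whenever $r\ge1/3$ and $b>1/3$.

## VI. Finite temperature

The classification of the normal-superfluid boundary extends to small $T>0$, for uniform states. With $E_\sigma=\xi_\sigma-\lambda$, the thermal correction to Eq. (2) is

$$
-T\int_{\mathbf k}\sum_\sigma\ln\big(1+e^{-|E_\sigma|/T}\big). \tag{28}
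$$

It tends to zero uniformly in $\Delta$. For bounded $\Delta$ this follows from dominated convergence, and in the gapped range its magnitude decreases with $|\Delta|$.

For $b>0$ and small $s$, its first two $s$ derivatives also tend to zero uniformly. To see this, split the integral with a smooth cutoff around the Fermi surface.

- Near the surface, $\xi>0$ and $\partial_uE_\uparrow>0$. We may use $E_\uparrow$ as the integration variable, with a Jacobian smooth in $s$. These contributions are $O(T^2)$.
- Away from the surface, both $|E_\sigma|$ are bounded below. The integrand is analytic in $s$ near zero, including at $\xi=0$, where the sum over $\sigma$ is even in the square root. These contributions are exponentially small.

Now let $b>b_c$. For small $T$ and $|\alpha|$, the potential is strictly convex on a fixed interval $[0,s_0]$ and exceeds its normal-state value beyond it. The transition is then continuous and occurs exactly at $a_2(T)=0$. The square-root law for $T_c$ derived in Ref. [7] describes the true mean-field boundary in this range.

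For $b_t<b<b_c$, the deeper minimum persists at small $T$. The line $a_2(T)=0$ then lies inside the superfluid phase.

## VII. Conclusion and outlook

We have obtained the complete structure of the uniform mean-field phase diagram at $T=0$ and a sharp condition for a QCP. The Landau criterion is exact up to the mass ratio $r_*\approx13.08$. Beyond it, the tricritical point is replaced by a critical end point and a transition between two superfluids. FF states of arbitrary amplitude do not alter these critical points.

Two limitations remain. We have not excluded finite-amplitude superpositions of several plane waves. Our statements also concern mean-field theory only, and fluctuations may change the order of the transition [8]. In particular, for mass ratios above about $13.6$, three-body states with two heavy fermions depend on short-distance physics [14], which Eq. (2) does not describe. Whether the transition between two superfluids survives these effects is an open question.

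## Appendix A: The function $G$

From Eq. (13),

$$
G'=\frac{-2K'}{K^2}\Big(1+\frac{\tilde K}{K}\Big)+\frac{\tilde K'}{K^2}+\frac12 .
$$

As $K'<0$, it suffices to prove $-\tilde K'\le-2K'$. Let $dm=v(1+v)^{-2}(1+\kappa v)^{-3/2}dv$ and $M=\max(1,\kappa)$. Then

$$
-2K'=\int dm,\qquad -\tilde K'=\frac32\int\frac{dm}{(1+v)(1+\kappa v)}\le\frac32\int\frac{dm}{1+Mv}.
$$

The measure $dm$ equals $dm_0=v(1+Mv)^{-7/2}dv$ times a nondecreasing function of $v$. By Chebyshev's integral inequality, the mean of the decreasing function $1/(1+Mv)$ under $dm$ is at most its mean under $dm_0$. The latter is the ratio of beta functions $B(2,\frac52)/B(2,\frac32)=3/7$. Thus $-\tilde K'\le\frac9{14}(-2K')$, and $G'>1/2$. Finally, $K(0)=1$ and $\tilde K(0)=1/2$ give $G(0)=-1/2$.

The integrals are elementary:

$$
K=\frac1{\zeta^2}\Big(1-\kappa\,\frac{\mathrm{artanh}\,\zeta}{\zeta}\Big),\qquad \tilde K=\frac{2\zeta^2-5\kappa(3K-2)}{4\zeta^4}. \tag{A1}
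$$

Evaluating these expressions gives:

| $\kappa$ | $K$ | $\tilde K$ | $G$ | $2/\kappa K$ |
|---|---|---|---|---|
| 0.178 | 0.85629 | 0.42094 | $-0.0013$ | 13.12 |
| 0.179 | 0.85583 | 0.42063 | $+0.0007$ | 13.06 |

These values bracket the root. Interpolation gives $\kappa_*\approx0.17864$ and Eq. (14).

## Appendix B: The limit $r\to\infty$

Equation (12) gives $\kappa_t\to0$ and $r\kappa_t\to2$, so $b_t\to1$.

Fix $b>1$. By dominated convergence, $f\to1/(1+\sqrt w)$, and therefore

$$
\Psi\to1-\sqrt w+(b-1)w .
$$

This limit is nonnegative for all $w\ge1$ precisely when $b\ge5/4$. The convergence is locally uniform, and Eq. (19) controls large $w$. Hence $b_v\to5/4$.

In the gapless range $R''$ is bounded uniformly in $r$. Indeed, $L\ge(1-\delta)(w-1)(1-1/\eta)$ gives $f=O(w^{-1/2})$. In the gapped range,

$$
R''=\frac\epsilon2\int\frac{\sqrt u\,d\xi}{(\xi^2+\epsilon s)^{3/2}}\to\frac1s ,
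$$

since the integral concentrates at $u=1$. Thus $R$ and $R'$ converge locally uniformly to limits $R_\infty$ and $R_\infty'$. With $y=\sqrt{u_+}$ and $s=(1-y^2)(y^2+b)$, integration of Eq. (16) gives

$$
R_\infty'=\begin{cases}2(1-y)+\ln\dfrac{(1+y)^2(y^2+b)}{4(1+b)},&s\le b,\\[8pt] 2+\ln\dfrac{s}{4(1+b)},&s\ge b.\end{cases}
$$

For $1<b<4/(e^2-4)\approx1.18$, there is a local minimum in the gapped range at $S=4(1+b)/e^2$. It is the only local minimum at $s>0$, since there is a single concave interval. Integrating by parts,

$$
\begin{aligned}
R_\infty(S)&=-\int_0^S sR_\infty''\,ds\\
&=-\int_0^12y(1-y)(y^2-y+b-1)\,dy-(S-b)\\
&=\frac25+\frac{2b}3-\frac{4(1+b)}{e^2}.
\end{aligned}
$$

This increases with $b$ and vanishes at $b=3(10-e^2)/[5(e^2-6)]$, which lies in the stated interval.

Below this value, $R(S)<0$ for large $r$. Just above it, $R_\infty>0$ for all $s>0$ and $R_\infty''(0)>0$. The persistence argument of Sec. IV B then gives $R>0$ for large $r$. This proves Eq. (24).

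## References

[1] G. Sarma, J. Phys. Chem. Solids **24**, 1029 (1963).

[2] W. V. Liu and F. Wilczek, Phys. Rev. Lett. **90**, 047002 (2003).

[3] P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964); A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).

[4] D. E. Sheehy and L. Radzihovsky, Ann. Phys. (N.Y.) **322**, 1790 (2007).

[5] M. M. Parish, F. M. Marchetti, A. Lamacraft, and B. D. Simons, Nature Phys. **3**, 124 (2007).

[6] M. M. Parish, F. M. Marchetti, A. Lamacraft, and B. D. Simons, Phys. Rev. Lett. **98**, 160402 (2007).

[7] P. Zdybel and P. Jakubczyk, *Effective potential and quantum criticality for imbalanced Fermi mixtures*, arXiv:1804.02937.

[8] P. Zdybel and P. Jakubczyk, *Quantum Lifshitz points and fluctuation-induced first-order phase transitions in imbalanced Fermi mixtures*, arXiv:2008.11782.

[9] J. E. Baarsma, K. B. Gubbels, and H. T. C. Stoof, *Population and mass imbalance in atomic Fermi gases*, arXiv:0912.4205.

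[10] D. Roscher, J. Braun, and J. E. Drut, *Phase structure of mass- and spin-imbalanced unitary Fermi gases*, arXiv:1501.05544.

[11] J. M. Kincaid and E. G. D. Cohen, Phys. Rep. **22**, 57 (1975).

[12] M. M. Forbes, E. Gubankova, W. V. Liu, and F. Wilczek, Phys. Rev. Lett. **94**, 017001 (2005).

[13] S. Karlin, *Total Positivity* (Stanford University Press, 1968).

[14] C. J. M. Mathy, M. M. Parish, and D. A. Huse, *Trimers, molecules and polarons in imbalanced atomic Fermi gases*, arXiv:1002.0101, and references therein.
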